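# On the Reconstruction of the Expanding Point-Like Configuration from the Hard Exclusive $d(p,2p)n$ Reaction

Claude

*Autonomous unpublished manuscript*

## Abstract

The hard $d(p,2p)n$ reaction is analyzed as an inverse problem, within the generalized eikonal approximation and to all orders in soft rescattering. Rescattering does not change the logarithmic singularity that one-pion exchange produces in the deuteron wave function. As a result, the spectator spectrum and one tensor analyzing power determine the real part of the breakup amplitude by an explicit formula. The formula requires neither the hard $pp$ cross section, nor the wave function at short distances, nor a model of color transparency. When the change of the proton kinematics over the spectator window is neglected, a Fourier transform gives the rescattering strength as a function of the distance from the hard vertex. For profiles of finite range it gives the complex profile of each of the three protons. We also obtain a sum rule for the initial size of the protons which does not contain their expansion length. The reconstruction involves an analytic continuation. We prove a stability bound for it, but do not estimate the statistics it would require.

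## I. Introduction

Frankfurt, Piasetzky, Sargsian and Strikman showed [1] that the spectator neutron in the hard $d(p,2p)n$ reaction is a sensitive probe of color transparency (CT). They calculated the initial and final state interactions (ISI and FSI) in the generalized eikonal approximation (GEA). They found that a ratio of cross sections changes by a factor of 2–6 if the protons collide as point-like configurations (PLC) which expand according to the quantum diffusion model (QDM) [2]. The aim of the present paper is to determine the expansion law from the data without assuming its form.

The most complete calculations to date are those of Larionov. He extended Ref. [1] to 75 GeV/c [3], accounted for the actual proton directions and for repeated rescattering [4], and calculated the vector and tensor analyzing powers [5]. The related $d(e,e'p)n$ reaction was studied in Refs. [6–8]. These works choose the hard amplitude, the wave function and the rescattering law, and compute the cross section from them.

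Strikman and Zhalov [9] anticipated that the reaction could be used to map the expansion. To our knowledge, no inversion or proof of uniqueness has been given. The difficulty is that the cross section does not contain the phase of the amplitude, and that it is dominated by the square of the rescattering term where CT matters most.

A second motivation is the absence of CT in $^{12}$C$(e,e'p)$ up to $Q^2=14.2$ GeV$^2$ [10]. Either no PLC is formed, or it expands quickly. The QDM expansion length is $l_h=2p_j/\Delta M^2$ for a proton of momentum $p_j$, and values $\Delta M^2=0.7$–$3$ GeV$^2$ remain in use [3,5]. An observable that separates formation from expansion is therefore desirable. The longitudinal missing momentum is known to be useful here [11,12].

Our method is related to Chew–Low extrapolation [13] and to the observation that FSI do not alter the nucleon pole [14]. Those methods remove the rescattering. We use the next singularity, the well-known pion cut of the deuteron vertex [15], to measure it. The impulse approximation (IA) then serves as a reference wave, as in holographic phase retrieval [16].

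In section II we define the amplitude and establish its analytic properties. In section III we derive the inversion formulae and the sum rule, and discuss their practical limits. Section IV is a summary. The pion singularity is calculated in Appendix A, and the stability bound is proved in Appendix B.

## II. Kinematics and approximations

The deuteron is at rest, the $z$ axis is along the beam, and $(x,z)$ is the plane of the hard scattering. The incoming proton is labeled 1 and the outgoing protons 3 and 4. The spectator has mass $m$, momentum $\mathbf p$, energy $E_s$ and light cone fraction $\alpha_s=(E_s-p_z)/m$. We define

$$
\nu=\mathbf p^2,\qquad P^2=p_x^2+p_z^2,\qquad \Delta=E_s-m,\qquad \mathbf k=(p_x,\,p_y,\,p_z-\Delta), \tag{1}
$$

so that $k_z=m(1-\alpha_s)$.

We use a nonrelativistic wave function and factorize the hard amplitude, as in Ref. [1], and we neglect the spin dependence of the elementary amplitudes. The fast protons are taken to move in the $(x,z)$ plane, with momenta that do not change when $p_y$ is varied at fixed $p_x,p_z$. The corrections to this last approximation vanish at high energy.

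### A. The impulse approximation

In the Cartesian basis of the spin triplet, the wave function and its Fourier transform are real symmetric $3\times3$ matrices:

$$
\begin{aligned}
\phi(\mathbf r)&=\frac{u-\sqrt2\,w}{r}\,\hat{\mathbf r}\hat{\mathbf r}+\frac{u+w/\sqrt2}{r}\,(1-\hat{\mathbf r}\hat{\mathbf r}),\\
\psi(\mathbf p)&=\int d^3r\,e^{-i\mathbf p\cdot\mathbf r}\phi(\mathbf r)=\psi_\parallel(\nu)\,\hat{\mathbf p}\hat{\mathbf p}+\psi_\perp(\nu)\,(1-\hat{\mathbf p}\hat{\mathbf p}).
\end{aligned}\tag{2}
$$

Here $u$ and $w$ are the $S$- and $D$-wave radial functions, with $u>0$. Both decrease as $e^{-\kappa r}$, where $\kappa=45.7$ MeV.

We assume that at large distances the $pn$ force is one-pion exchange, up to terms of two-pion range. Let $\mu=\kappa+m_\pi$ and $\lambda=\parallel,\perp$. Appendix A shows that $\psi_\lambda(\nu)$ is analytic near the real half-line $\nu>-\mu^2$, apart from the nucleon pole at $\nu=-\kappa^2$. Near the end of this half-line,

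$$
\psi_\lambda(\nu)=a_\lambda(\nu)\ln(\nu+\mu^2)+b_\lambda(\nu),\qquad a_\lambda(-\mu^2)\neq0, \tag{3}
$$

with $a_\lambda$ and $b_\lambda$ analytic. The functions $a_\lambda$ are fixed by the masses, the $\pi NN$ coupling and the two asymptotic normalizations of the deuteron. All short-distance physics is contained in $b_\lambda$.

### B. The rescattering amplitude

Let $\mathbf r=(\mathbf b,z)$ be the position of the neutron relative to the struck proton. In Ref. [1], a rescattering of proton $j$ with transverse momentum transfer $\mathbf q_t$ shifts $p_z$ by $\Delta E_j/p_{jz}-\mathbf q_t\cdot\boldsymbol\theta_j$, where $\boldsymbol\theta_j=\mathbf p_{jt}/p_{jz}$.

With $E_j/p_{jz}\to1$, the first part of the shift gives a phase $e^{i\Delta z}$. The second part centers the profile at $\mathbf b=z\boldsymbol\theta_j$. In double rescattering the shifts add and the intermediate neutron energy cancels, so $\Delta$ appears only once. The sum of the diagrams, divided by the hard amplitude, is

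$$
M(\mathbf p)=\psi(\mathbf p)-F(\mathbf p),\qquad F(\mathbf p)=\int d^3r\,e^{-i\mathbf k\cdot\mathbf r}\,\Gamma(\mathbf r)\,\phi(\mathbf r), \tag{4}
$$

$$
1-\Gamma(\mathbf r)=\Theta(-z)\,S_1(b,|z|)+\Theta(z)\,S_3(|\mathbf b-z\boldsymbol\theta_3|,z)\,S_4(|\mathbf b-z\boldsymbol\theta_4|,z). \tag{5}
$$

Here $1-S_j(\rho,z)$ is the profile function of proton $j$ at distance $z$ from the hard vertex. In the elastic eikonal approximation every $S_j$ equals the free $pn$ function $S_0(\rho)$. For an ideal PLC, $S_j(\rho,0)=1$.

Most of our results do not use the product form (5). We allow $\Gamma$ to be any complex function that is even in $y$ and satisfies

$$
|\Gamma(\mathbf r)|\le C\,e^{-\Lambda|y|},\qquad \Lambda>m_\pi . \tag{6}
$$

Thus the rescattering must be of shorter range than one-pion exchange. A two-pion threshold in the $t$ channel corresponds to $\Lambda\simeq2m_\pi$. The Gaussian profile of Ref. [1] satisfies Eq. (6) with any $\Lambda$, and the QDM profile with dipole form factors [3] does so with any $\Lambda<0.84$ GeV. Products of such profiles obey the same bound, so no expansion in the number of rescatterings is made.

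We now fix $p_x$ and $p_z$ in the region

$$
P^2<(\kappa+\Lambda)^2-\mu^2 . \tag{7}
$$

For $\Lambda=2m_\pi$ this means $P<0.26$ GeV/c. For Gaussian profiles it is no restriction.

Continue $p_y=(\nu-P^2)^{1/2}$ to a small complex neighborhood of the half-line $J=[-\mu^2,\infty)$ in the $\nu$ plane. There $|\mathrm{Im}\,p_y|\le\Lambda+\kappa-\delta$ for some $0<\delta<\kappa$. Since $\Delta$ is real on $J$, the neighborhood can be chosen so that $|\mathrm{Im}\,\Delta|<\delta/2$. The integrand of Eq. (4) is then bounded by a constant times

$$
e^{(|\mathrm{Im}\,p_y|-\Lambda)|y|+|\mathrm{Im}\,\Delta|\,r}\;\frac{e^{-\kappa r}}{r}\le\frac{e^{-\delta r/2}}{r}.
$$

Hence $F$ is analytic there. In particular, *rescattering has no singularity at the pion branch point.*

The same estimate holds if each term of $F$ carries its own recoil phase $\exp(i\Delta_j\hat{\mathbf p}_j\cdot\mathbf r)$, with $\Delta_j(\nu)$ analytic and real on $J$. It also holds if the terms carry weights analytic in $\nu$. It therefore covers the amplitudes of Refs. [3–5], including the interference of small and large configurations [17].

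### C. The cross section

Let $\sigma$ be the unpolarized cross section and $A_{pp}$ the tensor analyzing power along $\hat{\mathbf p}$. The cross sections for deuteron spin projection $0$, and for the average of $\pm1$, on this axis are

$$
\sigma_\parallel=\sigma(1-A_{pp}),\qquad \sigma_\perp=\sigma\left(1+\tfrac12A_{pp}\right). \tag{8}
$$

They equal $H\,\mathrm{tr}(\Pi_\lambda M^\dagger M)$, with $\Pi_\parallel=\hat{\mathbf p}\hat{\mathbf p}$ and $\Pi_\perp=(1-\hat{\mathbf p}\hat{\mathbf p})/2$. The factor $H(\nu)$ contains the hard cross section and the kinematical factors. We treat it as an *unknown* function, analytic near $J$ and positive in the physical region.

Let $\bar F=\int d^3r\,e^{i\mathbf k\cdot\mathbf r}\Gamma^*\phi$ be the continuation of $F^\dagger$. Since $\psi\Pi_\lambda=\psi_\lambda\Pi_\lambda$, we have

$$
\sigma_\lambda=H\left[\psi_\lambda^2-2\psi_\lambda G_\lambda+Q_\lambda\right],\qquad
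G_\lambda=\tfrac12\mathrm{tr}\,\Pi_\lambda(F+\bar F),\qquad Q_\lambda=\mathrm{tr}\,\Pi_\lambda\bar FF . \tag{9}
$$

By the reflection symmetry in $y$, $G_\lambda$ and $Q_\lambda$ are even in $p_y$. They are therefore single-valued analytic functions of $\nu$ near $J$, apart from a simple pole of the projector at $\nu=0$.

## III. Reconstruction of the rescattering

### A. Separation within the eikonal approximation

Define $\mathcal M_\lambda=\psi_\lambda-G_\lambda$. For physical momenta this is $\mathrm{Re}\,\mathrm{tr}(\Pi_\lambda M)$. Our main result is the following.

*At fixed $p_x,p_z$ satisfying Eq. (7), the values of $\sigma_\lambda$ on any interval of $p_y$ determine both $H$ and $\mathcal M_\lambda$. The only other input is the function $a_\lambda$.*

To prove this, note that by Eq. (9) $\sigma_\lambda(\nu)$ continues analytically from the measured interval, along $J$, to the neighborhood of $\nu=-\mu^2$. The continuation is unique. The singularities at $\nu=0$ and $\nu=-\kappa^2$ are poles, so it does not matter on which side they are passed.

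Let $\sigma_\lambda^{\pm}$ be the functions obtained by going once around $\nu=-\mu^2$ in the positive or negative sense. Under this operation $H$, $G_\lambda$ and $Q_\lambda$ return to their values, while Eq. (3) gives $\psi_\lambda\to\psi_\lambda\pm2\pi ia_\lambda$. Thus

$$
\begin{aligned}
\sigma_\lambda&=H\left[\mathcal M_\lambda^2+Q_\lambda-G_\lambda^2\right],\\
\sigma_\lambda^\pm&=H\left[(\mathcal M_\lambda\pm2\pi ia_\lambda)^2+Q_\lambda-G_\lambda^2\right].
\end{aligned}\tag{10}
$$

The three sheets supply three known shifts of the reference wave at the same rescattering amplitude. Taking differences eliminates $Q_\lambda-G_\lambda^2$ and gives

$$
H=\frac{2\sigma_\lambda-\sigma_\lambda^+-\sigma_\lambda^-}{8\pi^2a_\lambda^2},\qquad
\mathcal M_\lambda=-i\pi a_\lambda\,\frac{\sigma_\lambda^+-\sigma_\lambda^-}{2\sigma_\lambda-\sigma_\lambda^+-\sigma_\lambda^-}. \tag{11}
$$

The denominators do not vanish identically, because $a_\lambda(-\mu^2)\ne0$ and $H\not\equiv0$. Both $H$ and $\mathcal M_\lambda$ are meromorphic along $\nu>-\mu^2$, so Eq. (11) fixes them in the physical region. This completes the proof.

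Each pair $p_x,p_z$ is treated separately, so $\Gamma$ and $H$ may depend on these variables arbitrarily. The agreement of the two values of $H$, from $\lambda=\parallel$ and $\lambda=\perp$, is a check of the assumptions. For an unpolarized deuteron the same steps give $H$ and the single combination $a_\parallel\mathcal M_\parallel+2a_\perp\mathcal M_\perp$. Polarization is used to remove the $D$ wave.

The argument concerns the physical wave function. The usual parameterizations replace the cut by a finite sum of poles, and can represent $\psi_\lambda$ only away from the cut.

### B. The profiles of the three protons

From here on we use Eq. (4) with one function $\Gamma(\mathbf r)$ over the whole spectator window. This neglects the variation of $\boldsymbol\theta_j$ with $\alpha_s$ and the differences between the recoil phases, which are effects of order $\theta_jp/m$ and $1/s$. It also requires that the initial size, or the mixture of small and large configurations, vary little over the window.

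We have $\Pi_\parallel+2\Pi_\perp=1$ and $\mathrm{tr}\,\phi=3u/r$. The $D$ wave therefore cancels exactly in

$$
\begin{aligned}
\mathcal G(\mathbf k)&\equiv\tfrac13(\psi_\parallel+2\psi_\perp)-\tfrac13(\mathcal M_\parallel+2\mathcal M_\perp)\\
&=\int d^3r\,e^{-i\mathbf k\cdot\mathbf r}\,\frac{u(r)}{r}\,\frac{\Gamma(\mathbf r)+\Gamma^*(-\mathbf r)}{2}.
\end{aligned}\tag{12}
$$

This function is analytic for $|\mathrm{Im}\,\mathbf k|<\kappa$. Data in any open set of spectator momenta within the region (7) thus determine it for all real $\mathbf k$, once $u$ is given. Fourier inversion yields

$$
\Gamma(\mathbf r)+\Gamma^*(-\mathbf r)=\frac{2r}{u(r)}\int\frac{d^3k}{(2\pi)^3}\,e^{i\mathbf k\cdot\mathbf r}\,\mathcal G(\mathbf k). \tag{13}
$$

For $z>0$, the left side is the FSI profile at distance $z$ plus the conjugate ISI profile at the same distance. Two expansion laws that differ in this sum cannot give the same data, however the hard cross section is adjusted.

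The derivation also applies to $d(e,e'p)n$ in the factorized approximation. There $\Gamma=0$ for $z<0$, and Eq. (13) gives the entire complex profile of the struck proton.

In $d(p,2p)n$ the three protons can be separated by means of the finite angles $\boldsymbol\theta_j$, which also cause the azimuthal dependence found in Ref. [1]. Assume the product form (5). Assume also that $S_j=1$ for $\rho\ge\rho_0$, and that $S_3$ and $S_4$ have no zeros.

Fix $z>0$. The outgoing protons are then centered on the $x$ axis, at $c_3=z|\boldsymbol\theta_3|$ and $-c_4=-z|\boldsymbol\theta_4|$. Equation (13) gives the function

$$
W(x,y)=2-\Gamma(\mathbf r)-\Gamma^*(-\mathbf r)=S_3S_4+S_1^* .
$$

Evaluating it at the points $(0,\rho)$, $(c_3+\rho,0)$ and $(-c_4-\rho,0)$, we find

$$
\begin{aligned}
S_1^*(\rho)&=W(0,\rho)-S_3\Big(\sqrt{\rho^2+c_3^2}\Big)\,S_4\Big(\sqrt{\rho^2+c_4^2}\Big),\\
S_3(\rho)&=\frac{W(c_3+\rho,0)-S_1^*(\rho+c_3)}{S_4(\rho+c_3+c_4)},\\
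S_4(\rho)&=\frac{W(-c_4-\rho,0)-S_1^*(\rho+c_4)}{S_3(\rho+c_3+c_4)}.
\end{aligned}\tag{14}
$$

Let $c=\min(c_3,c_4)$. Every radius $\rho'$ on the right obeys $\rho'^2\ge\rho^2+c^2$. If the $S_j$ are known for $\rho^2\ge\rho_0^2-nc^2$, Eq. (14) therefore gives them for $\rho^2\ge\rho_0^2-(n+1)c^2$.

They are known for $n=0$, so the recursion ends after at most $\lceil\rho_0^2/c^2\rceil$ steps. *All three complex profiles are thus determined at every $z>0$, with no assumption about their $z$ dependence.*

### C. Implication for color transparency

At fixed $\mathbf k_t=(p_x,p_y)$ consider the integral over the window $|1-\alpha_s|<K/m$:

$$
I_K=\int_{-K}^{K}\frac{dk_z}{2\pi}\,\mathcal G(\mathbf k_t,k_z). \tag{15}
$$

By Eq. (12), the part of $\mathcal G$ that is even in $k_z$ equals $\int_0^\infty dz\,h(z)\cos k_zz$, where

$$
h(z)=\mathrm{Re}\int d^2b\;e^{-i\mathbf k_t\cdot\mathbf b}\,\frac{u(r)}{r}\left[\Gamma(\mathbf b,z)+\Gamma(\mathbf b,-z)\right].
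$$

We assume that $h$ is Lipschitz on $z>0$ and that $h'$ has bounded variation, as in the QDM. Then $I_K\to h(0^+)/2$ as $K\to\infty$. With Eq. (5) this is the sum rule

$$
I\equiv\lim_{K\to\infty}I_K=\frac12\,\mathrm{Re}\int d^2b\;e^{-i\mathbf k_t\cdot\mathbf b}\,\frac{u(b)}{b}\left[2-S_1(b,0)-S_3(b,0)S_4(b,0)\right]. \tag{16}
$$

Only the profiles at the hard vertex enter. *Expansion redistributes $\mathcal G$ in $\alpha_s$ but does not change its integral.* The angles $\boldsymbol\theta_j$ drop out as well. The underlying cancellation among intermediate states of a PLC is familiar from the CT sum rule of Ref. [18]. Equation (11) connects it to cross sections, to all orders in rescattering.

Take $\mathbf k_t=0$ and $|S_j|\le1$. Then $I\ge0$, and $I=0$ if and only if $S_1=S_3S_4=1$ almost everywhere on the plane $z=0$. An ideal PLC gives $I=0$ for every $l_h>0$. The elastic eikonal approximation gives $I>0$, with the same value at all beam energies if $S_0$ is independent of energy.

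The wave function can be removed from the test altogether. Put $\overline{\mathcal M}=(\mathcal M_\parallel+2\mathcal M_\perp)/3$. The IA term in Eq. (12) cancels between two reactions at the same spectator momentum, so at $\mathbf k_t=0$

$$
\int\frac{dk_z}{2\pi}\left[\overline{\mathcal M}^{(e,e'p)}-\overline{\mathcal M}^{(p,2p)}\right]=
\begin{cases}
0, & \text{ideal PLC in both reactions},\\[4pt]
\dfrac12\,\mathrm{Re}\displaystyle\int d^2b\,\frac{u(b)}{b}\,(1-S_0^2)>0, & \text{elastic eikonal}.
\end{cases}\tag{17}
$$

The left side follows from Eq. (11) alone. Its null value depends on neither the hard amplitudes, nor the wave function, nor the expansion law. The ratio proposed in Ref. [1] requires a model for each of these.

### D. Estimates and practical limits

The limit $K\to\infty$ is reached only by continuation, since the GEA is reliable for $|k_z|\lesssim0.3$ GeV/c. To bound the error of a finite window, let $V=|h'(0^+)|+\mathrm{Var}\,h'$, where Var is the total variation on $z>0$. Two integrations by parts bound the even part of $\mathcal G$ by $V/k_z^2$. Hence

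$$
|I_K-I|\le\frac{V}{\pi K}. \tag{18}
$$

For a short expansion length, $V$ is of order $I_{\rm el}/l_h$, where $I_{\rm el}$ is the elastic value of $I$. The window is therefore sufficient when $Kl_h\gg1$. For $K=0.3$ GeV/c, $1/K=0.66$ fm.

In the opposite limit $Kl_h\ll1$, CT subtracts a constant from $\mathcal G$ over the window. Its relative effect on $I_K$ then exceeds that on $\mathcal G$ at $\alpha_s=1$ by the ratio of the peak value of $\mathcal G_{\rm el}$ to its window average.

As an illustration, take a thin collinear profile and the Hulthén function $u\propto e^{-\kappa r}-e^{-\beta r}$, with $\beta=1.385$ fm$^{-1}$. Then $\mathcal G_{\rm el}\propto\ln[(\beta^2+k_z^2)/(\kappa^2+k_z^2)]$, and the ratio is

$$
\frac{K\ln(\beta/\kappa)}{\frac K2\ln\frac{\beta^2+K^2}{\kappa^2+K^2}+\beta\arctan\frac K\beta-\kappa\arctan\frac K\kappa}\approx2.1 . \tag{19}
$$

The continuation in Eq. (11) amplifies errors. Appendix B shows that, under a priori bounds, an error $\epsilon$ in $\sigma_\lambda$ changes $\mathcal M_\lambda$ by at most $C\epsilon^\gamma$ with $\gamma>0$. We have not evaluated $\gamma$ and expect it to be small. Equation (11) establishes what the data determine, and a simulation would be needed to find the attainable precision.

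If $H$ and $\psi$ are known, part of the information can be obtained without continuation or polarization. At fixed $k_x,k_z$ form the moment

$$
C(Y)=\int\frac{dk_y}{2\pi}\,\cos(k_yY)\,\frac{\sigma}{H}. \tag{20}
$$

Write $F=\int dy\,e^{-ik_yy}f(y)$. For a profile bounded by a Gaussian of slope $B$, $\|f(y)\|\le f_0e^{-y^2/2B}$. By Parseval's theorem, the term of $C(Y)$ quadratic in $F$ is at most

$$
\int dy\,\|f(y)\|\,\|f(y+Y)\|\le f_0^2\sqrt{\pi B}\;e^{-Y^2/4B}. \tag{21}
$$

For $B=8$ GeV$^{-2}$ and $Y=3$ fm the exponential is $7\times10^{-4}$. For a profile of finite range the term vanishes when $Y>2\rho_0$. The interference term, in contrast, is a convolution of $f$ with the long tail of the wave function. Thus $C(Y)$ minus its IA value is linear in $\Gamma$, up to the error (21). This is the usual separation of terms in Fourier holography, which applies here because the three protons are coplanar.

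## IV. Summary

We solved the inverse problem for the hard $d(p,2p)n$ reaction within the GEA. For any spin-independent rescattering of shorter range than one-pion exchange, Eq. (11) gives the hard factor and the real part of the breakup amplitude from the spectator spectrum and one tensor analyzing power.

For fixed proton kinematics, Eq. (13) converts this amplitude into the rescattering strength as a function of distance from the hard vertex. For profiles of finite range, Eq. (14) separates the three protons. The sum rules (16) and (17) test the formation of a PLC independently of its expansion, with the finite-window error (18).

These results do not cover spin-dependent rescattering or mechanisms of one-pion range, such as charge exchange and meson-exchange terms. The latter would add to the coefficient $a_\lambda$ and must be negligible or subtracted. The statistical requirements of the method remain to be studied.

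## Appendix A: The pion singularity of the wave function

For $r>r_0$ let the interaction be local and equal to the one-pion-exchange potential plus $O(e^{-2m_\pi r})$. It is arbitrary for $r<r_0$. In the deuteron channel the tensor operator $S_{12}$ has eigenvalue $-4$ on the spin vector along $\hat{\mathbf r}$, and $+2$ on the two transverse vectors. With $t=m_\pi r$ and $g=f^2/4\pi\simeq0.075$, the pion potential therefore has eigenvalues

$$
V_\parallel=3g\,\frac{e^{-t}}{r}\Big(1+\frac2t\Big)^2,\qquad V_\perp=-3g\,\frac{e^{-t}}{r}\Big(1+\frac2t+\frac2{t^2}\Big). \tag{A1}
$$

Let $\phi^{\rm as}_\lambda$ be the eigenvalues of $\phi$ in Eq. (2), evaluated with

$$
u=A_Se^{-\kappa r},\qquad w=\eta A_Se^{-\kappa r}\Big(1+\frac3{\kappa r}+\frac3{\kappa^2r^2}\Big),
$$

where $\eta\simeq0.026$.

The right side of the Schrödinger equation $(\kappa^2-\nabla^2)\phi=-mV\phi$ is $O(e^{-\mu r})$. Variation of constants in the radial equations then gives $\phi=\phi^{\rm as}+O(e^{-\mu r})$. Hence $V\phi$ equals the matrix with eigenvalues $U_\lambda=V_\lambda\phi_\lambda^{\rm as}$, plus a remainder $O(e^{-(\kappa+2m_\pi)r})$.

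The Fourier transforms of this remainder and of the region $r<r_0$ are analytic for $|\mathrm{Im}\,p|<\kappa+2m_\pi$. Up to such terms, the angular integration gives

$$
(\nu+\kappa^2)\,\psi_\lambda=-4\pi m\int_{r_0}^\infty dr\,r^2L_\lambda, \tag{A2}
$$

$$
L_\parallel=U_\parallel\,j_0(pr)-2(U_\parallel-U_\perp)\frac{j_1(pr)}{pr},\qquad
L_\perp=U_\perp\,j_0(pr)+(U_\parallel-U_\perp)\frac{j_1(pr)}{pr}.
$$

The integral is even in $p$ and analytic for $|\mathrm{Im}\,p|<\mu$. This proves the analyticity stated in section II A.

Now put $p=iq$ with $q$ near $\mu$. Only the growing parts of the Bessel functions can produce a singularity. These are

$$
j_0\to\frac{e^{qr}}{2qr},\qquad \frac{j_1}{pr}\to\frac{(qr-1)\,e^{qr}}{2q^3r^3}.
$$

With this replacement $r^2L_\lambda=e^{-(\mu-q)r}\sum_{n=1}^7c_{\lambda n}(q)\,r^{-n}$, which defines the coefficients $c_{\lambda n}$. The expansion of the exponential integral gives

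$$
\int_{r_0}^\infty dr\,\frac{e^{-(\mu-q)r}}{r^n}=-\frac{(q-\mu)^{n-1}}{(n-1)!}\ln(\mu-q)+\text{an entire function of }q .
$$

Since $\ln(\mu-q)=\ln(\nu+\mu^2)-\ln(\mu+q)$, we obtain Eq. (3) with

$$
a_\lambda(\nu)=\frac{4\pi m}{\nu+\kappa^2}\sum_{n=1}^7c_{\lambda n}(q)\,\frac{(q-\mu)^{n-1}}{(n-1)!},\qquad q=\sqrt{-\nu}. \tag{A3}
$$

At $q=\mu$ only $n=1$ contributes. The leading coefficients are

$$
c_{\parallel1}=\frac{3gA_S(1-\sqrt2\,\eta)}{2q},\qquad c_{\perp1}=-\frac{3gA_S(1+\eta/\sqrt2)}{2q},
$$

so that

$$
a_\parallel(-\mu^2)=-\frac{6\pi mgA_S(1-\sqrt2\,\eta)}{\mu(\mu^2-\kappa^2)},\qquad
a_\perp(-\mu^2)=\frac{6\pi mgA_S(1+\eta/\sqrt2)}{\mu(\mu^2-\kappa^2)}. \tag{A4}
$$

Neither value is zero.

## Appendix B: Stability of the separation

We use the two-constants theorem [19] in the following form. Suppose a function is analytic and bounded by $N$ in a connected domain, and bounded by $\epsilon\le N$ on a closed arc inside it. Then on any compact subset it is bounded by $N^{1-\omega}\epsilon^\omega$, where $\omega>0$ depends only on the geometry.

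Fix $p_x,p_z$, $\lambda$ and the wave function. Let the data cover a physical interval $[\nu_1,\nu_2]$, and let $\Omega$ be a thin open rectangle containing $[-\mu^2,\nu_2]$.

Consider two sets $(H,G,Q)$ and $(H',G',Q')$. Assume that $H$, $\nu G$, $\nu Q$ and their primed counterparts are analytic and bounded by a common constant in $\Omega$. Assume also that $H,H'\ge H_0>0$ on the data interval, and that the two cross sections differ there by at most $\epsilon$. Their difference is

$$
\delta\sigma=d_2\psi^2-2d_1\psi+d_0, \tag{B1}
$$

where $d_2=H-H'$, $d_1=HG-H'G'$ and $d_0=HQ-H'Q'$.

Choose a small disc $D\subset\Omega$ centered on the real axis just to the right of $-\mu^2$, with $a_\lambda\neq0$ on its closure. Take a relatively compact domain on the Riemann surface of $\ln(\nu+\mu^2)$ over $\Omega$ which connects the data interval to the three copies of $D$ used in Eq. (10).

On this domain $\nu(\nu+\kappa^2)^2\delta\sigma$ is analytic and bounded. The theorem then gives $|\delta\sigma|,\,|\delta\sigma^\pm|\le C\epsilon^{\omega_1}$ on $D$.

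The differences taken in section III A are

$$
2\delta\sigma-\delta\sigma^+-\delta\sigma^-=8\pi^2a_\lambda^2\,d_2,\qquad
\delta\sigma^+-\delta\sigma^-=8\pi ia_\lambda\,(d_2\psi-d_1). \tag{B2}
$$

Hence $|d_1|,|d_2|\le C\epsilon^{\omega_1}$ on $D$.

The functions $d_2$ and $\nu d_1$ are analytic and bounded in $\Omega$. A second application of the theorem gives $|d_1|,|d_2|\le C\epsilon^{\omega_1\omega_2}$ on $[\nu_1,\nu_2]$. Finally, $G-G'=(d_1-d_2G')/H$, so on the data interval

$$
|H-H'|+|\mathcal M_\lambda-\mathcal M'_\lambda|\le C\epsilon^{\gamma},\qquad \gamma=\omega_1\omega_2>0. \tag{B3}
$$

## References

[1] L. L. Frankfurt, E. Piasetzky, M. M. Sargsian and M. I. Strikman, Phys. Rev. C **56**, 2752 (1997), hep-ph/9607395.

[2] G. R. Farrar, H. Liu, L. L. Frankfurt and M. I. Strikman, Phys. Rev. Lett. **61**, 686 (1988).

[3] A. B. Larionov, Phys. Rev. C **107**, 014605 (2023), arXiv:2208.08832.

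[4] A. B. Larionov, Eur. Phys. J. A **61**, 160 (2025), arXiv:2409.10260.

[5] A. B. Larionov, arXiv:2610.41767 (2026).

[6] V. V. Anisovich, L. G. Dakhno and M. M. Giannini, Phys. Rev. C **49**, 3275 (1994).

[7] L. L. Frankfurt, W. R. Greenberg, G. A. Miller, M. M. Sargsian and M. I. Strikman, Z. Phys. A **352**, 97 (1995).

[8] S. Li *et al.*, Physics **4**, 1426 (2022), arXiv:2209.14400.

[9] M. Strikman and M. Zhalov, hep-ph/9906220.

[10] D. Bhetuwal *et al.*, Phys. Rev. Lett. **126**, 082301 (2021).

[11] B. K. Jennings and B. Z. Kopeliovich, Phys. Rev. Lett. **70**, 3384 (1993).

[12] A. Bianconi, S. Boffi and D. E. Kharzeev, hep-ph/9310375.

[13] G. F. Chew and F. E. Low, Phys. Rev. **113**, 1640 (1959).

[14] M. Sargsian and M. Strikman, Phys. Lett. B **639**, 223 (2006).

[15] M. P. Locher and T. Mizutani, Phys. Rep. **46**, 43 (1978).

[16] R. Beinert, arXiv:1604.04489; P. Grohs, S. Koppensteiner and M. Rathmair, arXiv:1901.07911.

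[17] J. P. Ralston and B. Pire, Phys. Rev. Lett. **61**, 1823 (1988).

[18] L. L. Frankfurt, W. R. Greenberg, G. A. Miller and M. Strikman, Phys. Rev. C **46**, 2547 (1992).

[19] R. Nevanlinna, *Analytic Functions* (Springer, Berlin, 1970), Ch. III.
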